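\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{plain}
\newcommand{\kindoftheorem}{Theorem}
\newtheorem*{theoremcustom}{\kindoftheorem}

\newcommand{\myparagraph}[1]{\medskip\noindent\textit{#1.}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Dgen}{D^{\mathrm{Gen}}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\bB}{\mathbf{B}}

\title[Reversible higher-order functions and quantum circuits]{Reversible higher-order functions are nearly quadratically faster than quantum circuits}
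\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that unitary higher-order functions have an asymptotic advantage over quantum circuits in the standard query model. For every $\varepsilon>0$ there are total Boolean functions that a unitary process computes with certainty from $T$ oracle calls, while every bounded-error quantum circuit needs $T^{2-\varepsilon}$ calls. Our processes are reversible classical processes without a causal order, and for such processes the exponent $2$ is optimal. This answers two questions of Abbott, Mhalla and Pocreau. The proof treats a process as a tiling by boxes, and reuses the oracle calls that a small certificate leaves idle. The processes are morphisms of the linear/non-linear model that Rennela and Staton built over quantum circuits, so the linear function space of that model is useful for algorithms.
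\end{abstract}

\maketitle

\section*{Introduction}

A circuit that calls an oracle three times has to make one of the calls first. A higher-order function of three oracles does not. In the \emph{Lugano process}~\cite{BW16a}, each of three calls asks one of two questions. Call $k$ chooses its question from the answers $o_{k+1},o_{k+2}\in\bits$ to the other two calls, with indices taken modulo $3$:
\[
\omega_k(o)\ =\ (1-o_{k+1})\,o_{k+2}.
\]
This definition is circular. Yet whichever three functions supply the answers, exactly one choice of questions and answers is consistent. The process can be made reversible, and it then accepts arbitrary quantum operations as its arguments~\cite{AFNB17}.

Such functions occur in categorical models of higher-order quantum computation~\cite{KU17,HW24}. Rennela and Staton~\cite{RS20} left them out of their language EWire, where circuits are first order and the higher-order features belong to a classical host. Among their reasons was the lack of evidence that higher-order quantum functions help with algorithms. They went on to embed their circuit model in a linear/non-linear model, which does have these functions. In this paper we measure what is gained.

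\subsection*{Queries and unitary processes}
We count calls to the usual oracle for a bit string $x$. Write $Q(f)$ for the number of calls that a quantum circuit needs to compute $f(x)$ with bounded error. Abbott, Mhalla and Pocreau~\cite{AMP24,AMP25} extended this model to higher-order functions, also called \emph{processes}. They proved that the quantum switch, and more generally quantum control of the order of calls, saves no queries. They found a function that a process computes exactly with three calls where an exact circuit needs four. They asked whether any advantage over quantum circuits survives asymptotically.

The answer matters most for \emph{unitary} processes, which send unitaries to unitaries. The purification postulate of Ara\'ujo et al.~\cite{AFNB17} asserts that only these, together with ancillas and discarding, can be physical. We answer the question within this class.

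\renewcommand{\kindoftheorem}{Theorem~\ref{thm:main}}
\begin{theoremcustom}[paraphrased]
For every $\varepsilon>0$ and infinitely many $T$, there is a total Boolean function $f$ that a unitary process computes with certainty from $T$ oracle calls, although $Q(f)\geq T^{2-\varepsilon}$.
\end{theoremcustom}

The processes we construct come from \emph{process functions}, which are the classical deterministic processes, such as the Lugano process. So the speed-up over quantum circuits needs no interference, no randomness and no promise on the input. A second question in~\cite{AMP25} is how much a process function can save over a decision tree. The exponent was shown there to lie between $\log_3 4\approx1.26$ and $2$. By our theorem it is $2$, and it remains $2$ when the decision tree is replaced by a quantum circuit.

\subsection*{Tilings and the reuse of calls}
A process has $T$ \emph{slots}, one for each call, and it must be consistent even when different slots answer differently. We describe a process function as a partition of all possible behaviours of the slots into boxes, each of which puts at most one question to each slot (\S\ref{sec:tilings}).

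The saving comes from boxes that leave slots unused. Suppose that a computation needs $M$ slots to find its answer, but always ends in a box that mentions only $D$ of them. A circuit has paid for all $M$ calls. A process can give the other $M-D$ slots to a second computation, and then a third. With $O(M)$ slots it performs $M/D$ such computations.

To reach the exponent $2$ we must iterate this, and here there is an obstacle. The next stage needs small certificates about the \emph{late} computations, but the slots that such a certificate mentions may already have been spent on the early ones. We remove the obstacle by making the outcome independent of the order in which the computations are done (Lemma~\ref{lem:reuse}). The order is then chosen by a part of the input whose address is the outcome itself (Lemma~\ref{lem:cheat}).

\subsection*{Linear/non-linear models}
The processes are already present in the semantics of~\cite{RS20}.

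\renewcommand{\kindoftheorem}{Proposition~\ref{prop:lnl}}
\begin{theoremcustom}[paraphrased]
Every process function with $T$ slots and Boolean output defines a morphism $(A\multimap A)^{\otimes T}\to\mathrm{bit}$ in the presheaf model over finite-dimensional quantum circuits.
\end{theoremcustom}

\myparagraph{Relation to previous work}
Processes without a causal order were introduced in~\cite{CDPV13,OCB12}, and process functions in~\cite{BW16a,BW16b}. Their link with product bases appears in~\cite{KB23}. The known query advantages of the quantum switch concern several different unitaries~\cite{ACB14} or noisy channels~\cite{Bav24}, rather than a single oracle for a string. The time complexity of processes is studied in~\cite{AGB17,Shm26}.

The outline of our construction, which alternates composition with the cheat sheets of Aaronson, Ben-David and Kothari~\cite{ABK16}, is that of Ambainis, Kokainis and Kothari~\cite{AKK16}. They separated $Q$ from subcube partitions with exponent $3/2$. We store a payload bit in each cheat sheet and use $k$-sum in place of their AND. Our encoding of $k$-sum is a monotone version of the one in~\cite{ABK16}. A subcube partition does not by itself give a process function of the same cost, and most of our work goes into bridging this gap. For that we borrow the use of a majority of copies from Upfal and Wigderson~\cite{UW87}.

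\section{Higher-order functions of an oracle}\label{sec:processes}

\subsection{Preliminaries}\

\myparagraph{Queries}
Let $X$ be a nonempty finite set of \emph{indices}, and put $A=\CC^X\otimes\CC^2$. The oracle for $x\in\bits^X$ is the unitary $O_x\ket{i,b}=\ket{i,b\oplus x_i}$ on $A$. A \emph{partial Boolean function} $g$ is defined on a subset $\dom g\subseteq\bits^X$. We write $Q(g)$ for the least number of calls to $O_x$ in a quantum circuit that outputs $g(x)$ with probability at least $2/3$ for every $x\in\dom g$. Controlled calls and intermediate measurements are allowed. For a total function $h$ on $N$ bits, $h\circ g$ is the function $h(g(x^1),\dots,g(x^N))$ on $(\dom g)^N$. We write $[N]=\{1,\dots,N\}$.

\myparagraph{Lower bounds}
We use three published results.
\begin{itemize}
\item[(Q1)] \emph{Composition}~\cite{HLS07,LMRSS11}. For every total Boolean $h$ and partial Boolean $g$ we have $Q(h\circ g)=\Omega(Q(h)\,Q(g))$, with an absolute constant.
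\item[(Q2)] \emph{Strong direct product}~\cite{LR13}. There are absolute constants $\alpha,\gamma\in(0,1)$ with the following property. For every partial Boolean $g$ and every $c\geq1$, a circuit that outputs $(g(x^1),\dots,g(x^c))$ with probability at least $\gamma^c$ on every input in $(\dom g)^c$ makes at least $\alpha c\,Q(g)$ queries.
\item[(Q3)] \emph{Sums}~\cite{BS13}. Fix $r\geq2$. Given $n$ elements of an abelian group of order at least $n^r$, deciding whether some $r$ of them, at distinct positions, sum to zero takes $\Omega(n^{r/(r+1)})$ quantum queries to the elements.
\end{itemize}

\subsection{Process functions}
An \emph{environment} for a finite set $K$ of slots is a function $\xi:K\times X\to\bits$. We read $\xi(k,i)$ as the answer that slot $k$ would give to question $i$. A string $x$ gives the \emph{diagonal} environment $\bar x(k,i)=x_i$.

\begin{defi}[\cite{BW16b,AMP25}]
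A \emph{process function} with $T$ slots is a map $\omega:\bits^T\to X^T$ such that, for every environment $\xi$ on $[T]$, exactly one $o\in\bits^T$ satisfies
\[
\xi(k,\omega_k(o))=o_k\qquad\text{for all }k\in[T].
\]
We call this $o$ the \emph{fixed point} of $\xi$. Together with an output map $z$ on $\bits^T$, the process \emph{computes} the function that sends $x$ to $z(o)$, where $o$ is the fixed point of $\bar x$. We write $\Dgen(f)$ for the least number of slots with which $f$ can be computed.
\end{defi}

Any two answer vectors conflict in some slot:
\begin{equation}\label{eq:conflict}
o\neq o'\quad\Longrightarrow\quad \omega_k(o)=\omega_k(o')\text{ and }o_k\neq o'_k\text{ for some }k.
\end{equation}
Otherwise a single environment would have both $o$ and $o'$ as fixed points. This limits the possible speed-up, by a standard argument (cf.~\cite[\S4]{AMP25}).

\begin{prop}\label{prop:upper}
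For every process function with $T$ slots, a deterministic decision tree can find the fixed point of $\bar x$ with at most $T^2$ queries to $x$.
\end{prop}

\begin{proof}
Let $o^*$ be the fixed point. Stop as soon as the answers received confirm all the equations $x_{\omega_k(o)}=o_k$ for some $o$. Until then, choose an $o$ none of whose equations has been refuted, and query its $T$ indices. If $o\neq o^*$, then by~\eqref{eq:conflict} one of these indices is also an index of $o^*$ and refutes $o$. So it had not been queried before. After at most $T$ rounds, all the equations of $o^*$ are confirmed.
\end{proof}

\subsection{Unitary processes}
Write $\mathcal L(H)$ for the operators on a finite-dimensional Hilbert space $H$. A multilinear map $G:\mathcal L(A)^T\to\mathcal L(P)$ extends to operators on $A\otimes E_1,\dots,A\otimes E_T$, for any finite-dimensional $E_k$, by
\[
G(a_1\otimes e_1,\dots,a_T\otimes e_T)=G(a_1,\dots,a_T)\otimes e_1\otimes\dots\otimes e_T .
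\]

\begin{defi}[\cite{AFNB17}]
The map $G$ is a \emph{unitary process} with $T$ slots if $G(U_1,\dots,U_T)$ is unitary for all spaces $E_k$ and all unitaries $U_k$ on $A\otimes E_k$. It \emph{computes $f$ with certainty} if, for a fixed state $\ket\psi$, a fixed measurement of $G(O_x,\dots,O_x)\ket\psi$ always returns $f(x)$.
\end{defi}

These are called \emph{pure} processes in~\cite{AFNB17}. By taking unitary dilations, one sees that they also send channels to channels. The next construction is the reversible extension of~\cite{BW16b}. We check directly that it is valid for all quantum arguments.

\begin{prop}\label{prop:unitary}
If a process function with $T$ slots computes $f$, then a unitary process with $T$ slots computes $f$ with certainty.
\end{prop}

\begin{proof}
Identify $X$ with a cyclic group. On $A$, let $S_i$ add $i$ to the index, and let $\Pi_b$ project the qubit onto $\ket b$. Put $P=A^{\otimes T}$ and
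\[
G(U_1,\dots,U_T)=\sum_{o\in\bits^T}\ \bigotimes_{k=1}^T\ \Pi_{o_k}\,U_k\,S_{\omega_k(o)} .
\]
This is multilinear, and the same formula gives its extension to operators on $A\otimes E_k$. For unitary $U_k$,
\[
GG^\dagger=\sum_{o,o'}\ \bigotimes_{k}\ \Pi_{o_k}U_k\,S_{\omega_k(o)-\omega_k(o')}\,U_k^\dagger\Pi_{o'_k}.
\]
When $o\neq o'$, the slot $k$ given by~\eqref{eq:conflict} contributes the factor $\Pi_{o_k}\Pi_{o'_k}=0$. The remaining terms sum to $\sum_o\bigotimes_k\Pi_{o_k}=1$. As the dimension is finite, $G$ is unitary. Finally,
\[
G(O_x,\dots,O_x)\ket{0,0}^{\otimes T}=\sum_o\bigotimes_k\Pi_{o_k}\ket{\omega_k(o),x_{\omega_k(o)}}
=\bigotimes_k\ket{\omega_k(o^*),o^*_k},
\]
where $o^*$ is the fixed point of $\bar x$. Measure the qubits and apply the output map.
\end{proof}

\section{Tilings}\label{sec:tilings}

A \emph{literal} $(k,i,b)$ holds in an environment $\xi$ if $\xi(k,i)=b$. A \emph{box} is a set of literals, no two of which have the same slot. Its \emph{size} is its number of literals, and it \emph{uses} their slots. We also regard a box as the set of environments in which all its literals hold. If two boxes $B,B'$ use disjoint sets of slots, we write $B\wedge B'$ for the box that has the literals of both. Boxes remain boxes when we add further slots or indices.

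\begin{defi}
A \emph{tiling} is a partition of the set of all environments into boxes, called its \emph{tiles}. It is a tiling \emph{for} a function $F$ on environments if $F$ is constant on each tile. We say that $F$ is \emph{tileable} if it has such a tiling.
\end{defi}

Given tilings on disjoint sets of slots, the boxes $B_1\wedge\dots\wedge B_N$, with one tile from each, form the \emph{product} tiling.

\begin{lem}\label{lem:tiling}
We have $\Dgen(f)\leq T$ if and only if $f(x)=F(\bar x)$ for some tileable $F$ on $T$ slots.
\end{lem}

\begin{proof}
For a process function, the boxes $\{(k,\omega_k(o),o_k):k\in[T]\}$ form a tiling, by definition. Conversely, take a tiling for $F$. If a tile does not use slot $k$, split it in two according to the answer to some question in that slot. So we may assume that every tile uses every slot, and has an answer vector in $\bits^T$. The environment $\xi(k,i)=o_k$ lies in precisely the tiles whose answer vector is $o$. Hence there is exactly one such tile. Let $\omega(o)$ list its questions, and let $z(o)$ be the value of $F$ on it.
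\end{proof}

\subsection{Reusing slots}
The following statement is not needed later, but it shows the basic mechanism. For a total function $f$ on $n$ bits, let $\UC(f)$ be the least $u$ such that $\bits^n$ can be partitioned into subcubes, each fixing at most $u$ bits, on which $f$ is constant. Let $f^{s}$ be the function that evaluates $f$ on $s$ separate inputs.

\begin{prop}
We have $\UC(f^s)\leq\Dgen(f^s)\leq n+(s-1)\,\UC(f)$. Consequently,
\[
\lim_{s\to\infty}\Dgen(f^s)/s\ =\ \lim_{s\to\infty}\UC(f^s)/s .
\]
\end{prop}

\begin{proof}
Restricting a tiling to diagonal environments gives a partition into subcubes. This proves the first inequality. For the second, treat the inputs one after another. Assign the $n$ bits of the current input to the first $n$ slots that the current box does not use. Then subdivide the box according to the partition for $f$. Each step uses at most $\UC(f)$ more slots, so $n$ slots are always available.

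Both limits exist by subadditivity. Applying the second inequality to $f^t$ in place of $f$ shows that the left-hand limit is at most $\UC(f^t)/t$ for every $t$.
\end{proof}

\subsection{Certificates}
It is not enough for a certificate to determine the value of $F$. A slot takes only one question, so removing a box from a tileable set need not leave a tileable set. We build this requirement into the definition.

\begin{defi}\label{def:cert}
A \emph{certificate for $F$ with value $b$} is a box $B$ such that $F=b$ on $B$, and $B$ is a union of tiles of some tiling for $F$. The tiling may depend on $B$.

A partial Boolean function $g$ is \emph{realized with parameters $(T,C_0,C_1)$} if there is a tileable Boolean function $F$ on $T$ slots with the following property. For every $x\in\dom g$, the environment $\bar x$ lies in a certificate for $F$ with value $g(x)$ and size at most $C_{g(x)}$.
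\end{defi}

If $B$ is a certificate for $F$ with value $b$, then both $F^{-1}(b)$ and $F^{-1}(b)\setminus B$ are disjoint unions of boxes. If $g$ is realized by $F$, then $x\mapsto F(\bar x)$ is a total function that extends $g$.

\section{A nearly quadratic separation}\label{sec:separation}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there are infinitely many $T$ for which some total Boolean function $f$, on a number of bits polynomial in $T$, satisfies
\[
\Dgen(f)\leq T\qquad\text{and}\qquad Q(f)\geq T^{2-\varepsilon}.
\]
In particular, a unitary process with $T$ slots computes $f$ with certainty. For process functions the exponent $2$ is optimal, since $Q(f)\leq\Dgen(f)^2$ for every $f$.
\end{thm}

We give the proof after four lemmas. The first supplies a hard function. The other three are the steps of a recursion.

\subsection{A hard monotone function}
A \emph{minterm} of a monotone Boolean function is a minimal set of inputs that force the value $1$ when they are all $1$.

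\begin{lem}\label{lem:h}
Fix $r\geq2$. For all large $n$ there is a monotone function $h$ on $N=\Theta(n\log n)$ bits whose minterms have size at most $w=O(\log n)$, and which satisfies $Q(h)=\Omega(n^{r/(r+1)})$.
\end{lem}

\begin{proof}
Let $e=\lceil r\log_2n\rceil$. Encode $a\in\ZZ_2^e$ by its $e$ bits followed by their complements. The input of $h$ consists of $n$ blocks of $2e$ bits. Say that a block \emph{covers} $a$ if it has a $1$ wherever the encoding of $a$ does. Let $h=1$ when there are $r$ distinct blocks that cover elements $a_1,\dots,a_r$ with sum zero. This function is monotone, and its minterms have size $re$.

The encoding of $a$ covers only $a$. So on encodings, $h$ is the problem in (Q3). A query to a bit can be simulated by two queries to an element.
\end{proof}

From now on, $h$ is a nonconstant monotone function on $N$ bits with minterms of size at most $w$. Composition with $h$ balances the sizes of the two kinds of certificate.

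\begin{lem}\label{lem:compose}
If $g$ is realized with parameters $(T,C_0,C_1)$, then $h\circ g$ is realized with parameters $(NT,C,C)$, where $C=\max(NC_0,\,wC_1)$.
\end{lem}

\begin{proof}
Let $F$ realize $g$. Take copies $F_1,\dots,F_N$ of $F$ on disjoint slots and disjoint indices, and put $F'=h(F_1,\dots,F_N)$. A product of tilings for the $F_t$ is a tiling for $F'$.

Let $x=(x^1,\dots,x^N)$ be in the domain, and put $b_t=g(x^t)$. If $h(b)=1$, let $J$ be a minterm on which $b$ is $1$. If $h(b)=0$, let $J$ be the set of zeros of $b$. For $t\in J$, choose a certificate $B_t$ for $F_t$ that contains $\bar x$, as in Definition~\ref{def:cert}. The box $B=\bigwedge_{t\in J}B_t$ contains $\bar x$ and has size at most $C$. By monotonicity, $F'=h(b)$ on $B$. For each $t\in J$, choose a tiling for $F_t$ in which $B_t$ is a union of tiles. For the other $t$, choose any tiling for $F_t$. Then $B$ is a union of tiles of the product.
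\end{proof}

\subsection{Cheat sheets}
The next step gathers certificates, which may belong to different tilings, into a single tiling.

\begin{defi}
A partial Boolean function $\hat g$ has a \emph{marked tiling with parameters $(M,D)$} if there is a tiling on $M$ slots in which some tiles are marked \emph{good}, such that the following hold. Each good tile has size at most $D$ and carries a bit, its \emph{payload}. For every $y\in\dom\hat g$, the tile containing $\bar y$ is good and has payload $\hat g(y)$.
\end{defi}

\begin{lem}\label{lem:cheat}
Let $g$ have index set $X$ and be realized with parameters $(T,C,C)$, where $C\geq1$. There are integers
\[
c=O(\log(2|X|)),\qquad d=O\big(cC\log(2cT|X|)\big)
\]
and a partial Boolean function $\hat g$ on $c|X|+2^cd$ bits such that $\hat g$ has a marked tiling with parameters $(cT+d,\ cC+d)$, and $Q(\hat g)\geq\alpha\,Q(g)$.
\end{lem}

\begin{proof}
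Let $c$ be the least integer with $\gamma^c\leq1/(144|X|^2)$, where $\gamma$ is as in (Q2). Let $F$ realize $g$. Let $F^c=(F_1,\dots,F_c)$ consist of $c$ copies of $F$ on disjoint slots, with index set $[c]\times X$. We call the value of $F^c$ the \emph{address}.

For each $x=(x^1,\dots,x^c)\in(\dom g)^c$, put $\ell(x)=(g(x^1),\dots,g(x^c))$. By taking products as in Lemma~\ref{lem:compose}, fix a certificate $B(x)$ for $F^c$ that has value $\ell(x)$, contains $\bar x$, and has size at most $cC$. There are at most $(2c^2T|X|+1)^{cC}$ boxes of size at most $cC$. So for a suitable $d$ we can fix an injective encoding, by $d$-bit strings, of all pairs $(p,B)$ consisting of a bit and such a box.

\myparagraph{The function}
An input of $\hat g$ consists of $x\in(\dom g)^c$ and a table with one $d$-bit cell for each $\ell\in\bits^c$. We require that cell $\ell(x)$ encodes $(p,B(x))$ for some bit $p$, and that all other cells are zero. The value of $\hat g$ is $p$.

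\myparagraph{The tiling}
Add $d$ new slots $\kappa_1,\dots,\kappa_d$. For $\ell\in\bits^c$ and $u\in\bits^d$, let
\[
\cell(\ell,u)=\{(\kappa_j,(\ell,j),u_j):j\in[d]\},
\]
where $(\ell,j)$ is the index of bit $j$ of cell $\ell$. For fixed $\ell$, the boxes $\cell(\ell,u)$ form a tiling. So the sets
\[
R_{\ell,u}=(F^c)^{-1}(\ell)\cap\cell(\ell,u)
\]
partition the environments. We tile each of them separately.
\begin{itemize}
\item Suppose that $u$ encodes $(p,B)$, where $B$ is a certificate for $F^c$ with value $\ell$. Write $(F^c)^{-1}(\ell)\setminus B$ as a disjoint union of boxes $S$ on the old slots. Tile $R_{\ell,u}$ by the boxes $S\wedge\cell(\ell,u)$ together with $B\wedge\cell(\ell,u)$. Mark the last tile good, with payload $p$.
\item Otherwise, write $(F^c)^{-1}(\ell)$ as a disjoint union of boxes $S$ on the old slots, and use the tiles $S\wedge\cell(\ell,u)$.
\end{itemize}
Good tiles have size at most $cC+d$. The diagonal environment of an input of $\hat g$ lies in $B(x)\wedge\cell(\ell(x),u)$, where $u$ encodes $(p,B(x))$. This tile is good and has the right payload.

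\myparagraph{The lower bound}
We follow~\cite{ABK16}. Suppose that a circuit computes $\hat g$ with $q<\alpha Q(g)$ queries. Defer its measurements to the end, and note that $1\leq q\leq|X|$. Fix $x\in(\dom g)^c$. Run the circuit on $x$ with the all-zero table, and let $\psi_t$ be its state before query $t$. Let $\Lambda$ project onto queries to cell $\ell(x)$.

For each $p\in\bits$, the valid table with payload $p$ differs from the zero table only in that cell. By the hybrid argument~\cite{BBBV97}, the final state for this table is within $2\sum_t\|\Lambda\psi_t\|$ of the final state for the zero table. The final states for $p=0$ and $p=1$ are at distance at least $1/3$. Hence $\sum_t\|\Lambda\psi_t\|\geq1/12$, and by Cauchy--Schwarz,
\[
\frac1q\sum_{t=1}^q\|\Lambda\psi_t\|^2\ \geq\ \frac1{144q^2}\ \geq\ \gamma^c .
\]
Now run the circuit on the zero table until a uniformly random query, measure the index, and output the address of the cell it points to. For every $x$, this finds $\ell(x)$ with probability at least $\gamma^c$, using fewer than $\alpha Q(g)$ queries. That contradicts (Q2).
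\end{proof}

\subsection{Many computations on the same slots}
This is the main step. We evaluate $N$ instances of $\hat g$ with little more than the slots needed for one, and we keep small certificates for the value $0$.

\begin{lem}\label{lem:reuse}
Let $\hat g$ have a marked tiling with parameters $(M_0,D)$, where $D\geq1$. Put $M=\max(M_0,16ND)$, and let $L$ be the least odd integer with $2^L\geq10ND$. Then some restriction $g'$ of the function $\neg(h\circ\hat g)$ is realized with parameters
\[
(LM,\ LwD,\ LND)
\]
and satisfies $Q(g')=\Omega(Q(h\circ\hat g))$, with an absolute constant.
\end{lem}

\begin{proof}
Let $Y$ be the index set of $\hat g$, and let $\mathcal G$ be its marked tiling. After adding unused slots, we may take the slots of $\mathcal G$ to be $\ZZ_M$. We call these the \emph{virtual} slots. The new slots are $[L]\times\ZZ_M$, and the new indices are $[N]\times Y$.

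Fix shifts $s_{t,j}\in\ZZ_M$ for $t\in[N]$ and $j\in[L]$; we choose them at the end. In \emph{round} $t$, the virtual slot $v$ has the $L$ \emph{copies}
\[
\sigma_{t,j}(v)=(j,\ v+s_{t,j})\qquad(j\in[L]).
\]
Likewise, a virtual literal $(v,i,b)$ has the copies $(\sigma_{t,j}(v),(t,i),b)$. Within one round, distinct pairs $(j,v)$ give distinct slots.

Let $I\subseteq[N]$, and let $\bB=(B_t)_{t\in I}$ be a family of good tiles. A round-$t$ copy of a literal of $B_t$ is \emph{private} if, for every other $t'\in I$, it shares its slot with no round-$t'$ copy of a literal of $B_{t'}$. The private copies form a box $\lift(\bB)$, of size at most $L|I|D$. We call $\bB$ \emph{admissible} if each literal of each $B_t$ has more than $L/2$ private copies. A subfamily of an admissible family is admissible. We call $\bB$ \emph{full} if $I=[N]$, and then we write $p(\bB)\in\bits^N$ for its payloads. Define
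\[
F(\xi)=1\quad\Longleftrightarrow\quad\xi\in\lift(\bB)\text{ for some full admissible }\bB\text{ with }h(p(\bB))=0 .
\]
This definition does not refer to an order on the rounds. We show that every order gives a tiling for $F$.

\myparagraph{Step 1: a tiling for each order}
Fix a linear order on $[N]$ and an environment $\xi$. We build a box $R$ that contains $\xi$, starting from the box with no literals and taking the rounds in order. At the start of round $t$, call a slot \emph{free} if $R$ does not use it. Define a virtual environment $\eta_t$ by
\[
\eta_t(v,i)=1\quad\Longleftrightarrow\quad
\#\{\,j:\ \sigma_{t,j}(v)\text{ is free and }\xi(\sigma_{t,j}(v),(t,i))=1\,\}>L/2 .
\]
Let $A_t$ be the tile of $\mathcal G$ that contains $\eta_t$. For each literal $(v,i,b)$ of $A_t$ and each free slot $\sigma_{t,j}(v)$, add to $R$ the literal that records the value $\xi(\sigma_{t,j}(v),(t,i))$. The added literals occupy distinct free slots, so $R$ remains a box. Write $R(\xi)$ for the result after all the rounds.

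Suppose that $\xi'\in R(\xi)$. We check by induction on the rounds that the construction for $\xi'$ is the same as for $\xi$. At the start of round $t$, the two constructions have the same free slots. For each literal $(v,i,b)$ of $A_t$, every value on which $\eta_t(v,i)$ depends is recorded in $R(\xi)$. So the virtual environment for $\xi'$ also lies in $A_t$, and the same literals are added.

Thus $\xi'\in R(\xi)$ implies $R(\xi')=R(\xi)$. It follows that the boxes $R(\xi)$ form a tiling.

\myparagraph{Step 2: lifts are unions of tiles}
Let $I$ be an initial segment of the order, let $\bB=(B_t)_{t\in I}$ be admissible, and let $\xi\in\lift(\bB)$. We claim that
\begin{equation}\label{eq:found}
A_t=B_t\text{ for all }t\in I,\quad\text{and every literal of }\lift(\bB)\text{ is a literal of }R(\xi).
\end{equation}
We use induction along $I$. At the start of round $t\in I$, the box $R$ uses only slots that are occupied by copies of literals of the earlier $B_{t'}$. So the private copies of the literals of $B_t$ lie in free slots. Each literal $(v,i,b)$ of $B_t$ has more than $L/2$ private copies, and they all hold in $\xi$. This forces $\eta_t(v,i)=b$, whether $b$ is $0$ or $1$. Hence $\eta_t\in B_t$. Tiles are disjoint, so $A_t=B_t$, and the private copies are among the literals added in this round. This proves~\eqref{eq:found}.

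By~\eqref{eq:found}, every tile that meets $\lift(\bB)$ is contained in it. So $\lift(\bB)$ is a union of tiles. The set $[N]$ is an initial segment of every order. Therefore $F^{-1}(1)$ is a union of tiles for every order, and each order gives a tiling for $F$.

\myparagraph{Step 3: certificates}
Let $y=(y^1,\dots,y^N)\in(\dom\hat g)^N$. Let $B_t$ be the good tile that contains the diagonal environment of $y^t$. This defines a full family $\bB(y)$ with payloads $p_t=\hat g(y^t)$. Every round-$t$ copy of a literal of $B_t$ holds in $\bar y$. So $\bar y$ lies in the lift of every subfamily of $\bB(y)$. Suppose that $\bB(y)$ is admissible.

If $h(p)=0$, then $F=1$ on $\lift(\bB(y))$. By Step 2 this box is a certificate with value $1$, and its size is at most $LND$.

If $h(p)=1$, choose a minterm $I$ on which $p$ is $1$. Let $B$ be the lift of the subfamily $(B_t)_{t\in I}$, which has size at most $LwD$. Order the rounds so that $I$ comes first. By Step 2, $B$ is a union of tiles of a tiling for $F$. Suppose that some $\xi\in B$ also lies in $\lift(\bB')$, where $\bB'$ is full and admissible. Applying~\eqref{eq:found} to both families gives $B'_t=A_t=B_t$ for $t\in I$. So $p(\bB')$ is $1$ on the minterm $I$, and $h(p(\bB'))=1$. Hence $F=0$ on $B$, and $B$ is a certificate with value $0$.

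Let $g_s$ be the restriction of $\neg(h\circ\hat g)$ to those $y$ for which $\bB(y)$ is admissible under the shifts $s$. We have shown that every $g_s$ is realized with the stated parameters.

\myparagraph{Step 4: choosing the shifts}
Choose the shifts independently and uniformly at random. Fix $y$, and note that $\bB(y)$ does not depend on the shifts. Consider a literal of $B_t$ with virtual slot $v$. Its $j$-th copy fails to be private only if
\[
v+s_{t,j}=v'+s_{t',j}
\]
for some $t'\neq t$ and some slot $v'$ used by $B_{t'}$. This has probability at most $ND/M\leq1/16$. The events for different $j$ are independent. So the probability that at least $L/2$ of the copies fail to be private is at most $2^L\cdot16^{-L/2}=2^{-L}$. There are at most $ND$ literals. Hence $y\in\dom g_s$ with probability at least $9/10$.

Let $q=\max_sQ(g_s)$. By repetition, each $g_s$ has a circuit with $O(q)$ queries and error at most $1/10$. Choose $s$ at random and run its circuit. This computes $\neg(h\circ\hat g)$ with error at most $1/5$ on every input in the domain. So $q=\Omega(Q(h\circ\hat g))$, and we take $g'=g_s$ for a maximizing $s$.
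\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\geq2$, and let $h$, $N$ and $w$ be as in Lemma~\ref{lem:h}, for large $n$. We write $\tO$ for bounds up to powers of $\log n$. These powers, and all constants, may depend on $r$ and on the level $j$ below. We claim that for each fixed $j\geq1$ there is a partial Boolean function $g_j$ on $n^{O(1)}$ bits such that
\begin{equation}\label{eq:invariant}
g_j\text{ is realized with parameters }\big(\tO(n^j),\ \tO(n^{j-1}),\ \tO(n^j)\big),
\qquad Q(g_j)=\Omega\big(Q(h)^{2j-1}\big).
\end{equation}

For $j=1$, take $g_1=\neg h$, with $N$ slots and $F(\xi)=\neg h(\xi(1,1),\dots,\xi(N,N))$. Tile the environments by the values of these $N$ answers. A minterm gives a certificate with value $0$ and size at most $w$. A single tile on which $F=1$ is a certificate with value $1$ and size $N$.

Suppose that~\eqref{eq:invariant} holds for $j$. We apply the three steps in turn.
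\begin{enumerate}
\item By Lemma~\ref{lem:compose}, $h\circ g_j$ is realized with parameters $(\tO(n^{j+1}),\tO(n^j),\tO(n^j))$. By (Q1), its quantum query complexity is $\Omega(Q(h)^{2j})$.
\item Apply Lemma~\ref{lem:cheat} to $h\circ g_j$. Here $c=O(\log n)$ and $d=\tO(n^j)$. We obtain a function $\hat g$ on $n^{O(1)}$ bits with $Q(\hat g)=\Omega(Q(h)^{2j})$. It has a marked tiling with parameters $(\tO(n^{j+1}),\tO(n^j))$.
\item Apply Lemma~\ref{lem:reuse} to $\hat g$. Here $M=\tO(n^{j+1})$ and $L=O(\log n)$. We obtain a function $g_{j+1}$ on $n^{O(1)}$ bits that is realized with parameters $(\tO(n^{j+1}),\tO(n^j),\tO(n^{j+1}))$. By (Q1), $Q(g_{j+1})=\Omega(Q(h)^{2j+1})$.
\end{enumerate}
This proves~\eqref{eq:invariant}.

We may assume that $\varepsilon<1$. Choose $j$ and $r$ such that
\[
\Big(2-\frac1j\Big)\frac r{r+1}\ >\ 2-\varepsilon .
\]
Let $F$ realize $g_j$ on $T$ slots. By construction $n\leq T=\tO(n^j)$. Put $f(x)=F(\bar x)$ for all $x$. This function is total, and $\Dgen(f)\leq T$ by Lemma~\ref{lem:tiling}. It extends $g_j$, so for all large $n$,
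\[
Q(f)\ \geq\ Q(g_j)\ =\ \Omega\big(n^{(2j-1)r/(r+1)}\big),\qquad\text{and hence}\qquad Q(f)\geq T^{2-\varepsilon}.
\]
The last two statements of the theorem follow from Propositions~\ref{prop:unitary} and~\ref{prop:upper}.
\end{proof}

Quantum control of the order of calls does not lower query complexity~\cite{AMP24}. So the same lower bound holds for circuits equipped with the quantum switch or its generalizations.

\section{Processes in a linear/non-linear model}\label{sec:lnl}

We return to the semantics of~\cite[\S4]{RS20}. Let $\cat C$ be the opposite of the category of finite-dimensional C*-algebras and completely positive unital maps. Its morphisms are the quantum channels. Let $\cat L$ be the category of presheaves on $\cat C$ that send finite coproducts to products, with the monoidal closed structure obtained from Day convolution. This is the linear/non-linear model that extends the basic model of EWire.

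We identify objects of $\cat C$ with their representable presheaves, and we write $A$ also for the algebra $\mathcal L(A)$. Then $(A\multimap A)(Z)=\cat C(Z\otimes A,A)$. By the universal property of the Day tensor, a morphism $(A\multimap A)^{\otimes T}\to\mathrm{bit}$ in $\cat L$ is a family of functions
\begin{equation}\label{eq:natural}
\cat C(Z_1\otimes A,A)\times\dots\times\cat C(Z_T\otimes A,A)\ \longrightarrow\ \cat C(Z_1\otimes\dots\otimes Z_T,\ \mathrm{bit})
\end{equation}
that is natural in each $Z_k$. The general relation between such families and processes is studied in~\cite{WCK22,HW24}. Our case has a short direct proof.

\begin{prop}\label{prop:lnl}
Let a process function with $T$ slots and a Boolean output map compute $f$. Then there is a morphism $(A\multimap A)^{\otimes T}\to\mathrm{bit}$ in $\cat L$ that sends $T$ copies of the channel of $O_x$ to the bit $f(x)$, for every $x$.
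\end{prop}

\begin{proof}
Let $\Phi_k\in\cat C(Z_k\otimes A,A)$ for $k\in[T]$. Prepare $\ket{i,0}$ on $A$, apply $\Phi_k$, and measure the output qubit. This is a measurement on $Z_k$, with effects $E_k(0|i)$ and $E_k(1|i)$. For $b\in\bits$, put
\[
E_b=\sum_{o:\ z(o)=b}\ \bigotimes_{k=1}^TE_k\big(o_k\,|\,\omega_k(o)\big).
\]
These elements are positive. To see that $E_0+E_1=1$, evaluate the sum on a product state $\rho_1\otimes\dots\otimes\rho_T$. Choose an environment at random, with independent values, where $\xi(k,i)=1$ has probability $\rho_k(E_k(1|i))$. The term for $o$ is then the probability that $o$ is the fixed point, so the terms sum to $1$. Product states span all linear functionals, and therefore $E_0+E_1=1$.

Thus $(E_0,E_1)$ is a channel to $\mathrm{bit}$. Precomposing $\Phi_k$ with a channel into $Z_k$ pulls back each $E_k(b|i)$ along that channel, so the family~\eqref{eq:natural} is natural. When each $Z_k$ is trivial and each $\Phi_k$ is the channel of $O_x$, the random environment is always $\bar x$, and the result is $f(x)$.
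\end{proof}

Consider an EWire program of type $\mathrm{Circ}(A,A)\to\mathrm{Circ}(I,\mathrm{bit})$ that runs its argument at most $q$ times in every execution, and has no other access to it. Such a program is a $q$-query circuit with intermediate measurements and classical control. By Theorem~\ref{thm:main} and Proposition~\ref{prop:lnl}, the model $\cat L$ contains linear functions of $T$ arguments that no such program can imitate with $q<T^{2-\varepsilon}$. This holds even if the arguments are copies of one classical oracle and bounded error is allowed.

\subsection*{Summary}
In Section~\ref{sec:processes} we lifted process functions to unitary processes, and in Section~\ref{sec:tilings} we described them as tilings. In Section~\ref{sec:separation} we showed that they can be nearly quadratically faster than quantum circuits on total functions, which is the most they can achieve. In Section~\ref{sec:lnl} we located them in the linear/non-linear model over circuits.

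Our upper bound covers only process functions. We have not determined the largest advantage of an arbitrary unitary process. For total functions its exponent lies between $2$ and $4$: a process with $T$ slots gives an approximating polynomial of degree at most $2T$~\cite{AMP24}, and $Q(f)$ is at most of the order of the fourth power of the approximate degree~\cite{ABKRT21}. For partial functions, we do not know whether a unitary process can have a superpolynomial advantage.

\begin{thebibliography}{99}

\bibitem{ABK16}
S.~Aaronson, S.~Ben-David and R.~Kothari.
Separations in query complexity using cheat sheets.
In \emph{Proc.\ STOC 2016}.

\bibitem{ABKRT21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem.
In \emph{Proc.\ STOC 2021}.

\bibitem{AMP24}
A.~A.~Abbott, M.~Mhalla and P.~Pocreau.
Quantum query complexity of Boolean functions under indefinite causal order.
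\emph{Phys.\ Rev.\ Research} 6:L032020, 2024.

\bibitem{AMP25}
A.~A.~Abbott, M.~Mhalla and P.~Pocreau.
Classical and quantum query complexity of Boolean functions under indefinite causal order.
In \emph{Proc.\ QPL 2025}, EPTCS 426. arXiv:2506.05187.

\bibitem{AKK16}
A.~Ambainis, M.~Kokainis and R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
In \emph{Proc.\ CCC 2016}. See also arXiv:1512.00661 and arXiv:1512.01210.

\bibitem{ACB14}
M.~Ara\'ujo, F.~Costa and \v C.~Brukner.
Computational advantage from quantum-controlled ordering of gates.
\emph{Phys.\ Rev.\ Lett.} 113:250402, 2014.

\bibitem{AFNB17}
M.~Ara\'ujo, A.~Feix, M.~Navascu\'es and \v C.~Brukner.
A purification postulate for quantum mechanics with indefinite causal order.
\emph{Quantum} 1:10, 2017.

\bibitem{AGB17}
M.~Ara\'ujo, P.~A.~Gu\'erin and \"A.~Baumeler.
Quantum computation with indefinite causal structures.
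\emph{Phys.\ Rev.\ A} 96:052315, 2017.

\bibitem{BW16a}
\"A.~Baumeler and S.~Wolf.
The space of logically consistent classical processes without causal order.
\emph{New J.\ Phys.} 18:013036, 2016.

\bibitem{BW16b}
\"A.~Baumeler and S.~Wolf.
Device-independent test of causal order and relations to fixed-points.
\emph{New J.\ Phys.} 18:035014, 2016.

\bibitem{Bav24}
J.~Bavaresco, H.~Kristj\'ansson, M.~Murao, T.~Odake, M.~T.~Quintino, P.~Taranto and S.~Yoshida.
Simulating the quantum switch with quantum circuits is computationally hard.
arXiv:2409.18202.

\bibitem{BS13}
A.~Belovs and R.~\v Spalek.
Adversary lower bound for the $k$-sum problem.
In \emph{Proc.\ ITCS 2013}.

\bibitem{BBBV97}
C.~H.~Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM J.\ Comput.} 26(5):1510--1523, 1997.

\bibitem{CDPV13}
G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti and B.~Valiron.
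Quantum computations without definite causal structure.
\emph{Phys.\ Rev.\ A} 88:022318, 2013.

\bibitem{HW24}
J.~Hefford and M.~Wilson.
A profunctorial semantics for quantum supermaps.
In \emph{Proc.\ LICS 2024}. arXiv:2402.02997.

\bibitem{HLS07}
P.~H\o yer, T.~Lee and R.~\v Spalek.
Negative weights make adversaries stronger.
In \emph{Proc.\ STOC 2007}.

\bibitem{KU17}
A.~Kissinger and S.~Uijlen.
A categorical semantics for causal structure.
In \emph{Proc.\ LICS 2017}.

\bibitem{KB23}
R.~Kunjwal and \"A.~Baumeler.
Trading causal order for locality.
\emph{Phys.\ Rev.\ Lett.} 131:120201, 2023.

\bibitem{LMRSS11}
T.~Lee, R.~Mittal, B.~W.~Reichardt, R.~\v Spalek and M.~Szegedy.
Quantum query complexity of state conversion.
In \emph{Proc.\ FOCS 2011}. arXiv:1011.3020.

\bibitem{LR13}
T.~Lee and J.~Roland.
A strong direct product theorem for quantum query complexity.
\emph{Comput.\ Complexity} 22(2):429--462, 2013.

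\bibitem{OCB12}
O.~Oreshkov, F.~Costa and \v C.~Brukner.
Quantum correlations with no causal order.
\emph{Nature Commun.} 3:1092, 2012.

\bibitem{RS20}
M.~Rennela and S.~Staton.
Classical control, quantum circuits and linear logic in enriched category theory.
\emph{Log.\ Methods Comput.\ Sci.} 16(1):30, 2020.

\bibitem{Shm26}
O.~Shmueli.
What can be computed with indefinite causal structure?
arXiv:2610.40573.

\bibitem{UW87}
E.~Upfal and A.~Wigderson.
How to share memory in a distributed system.
\emph{J.\ ACM} 34(1):116--127, 1987.

\bibitem{WCK22}
M.~Wilson, G.~Chiribella and A.~Kissinger.
Quantum supermaps are characterized by locality.
arXiv:2205.09844.

\end{thebibliography}

\end{document}
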